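\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Atoms and molecules in relativistic no-pair QED]
{Binding conditions and ground states for $N$-electron atoms and molecules in relativistic no-pair QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

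\begin{abstract}
We consider $N$ Dirac electrons coupled to the quantized radiation field and to
static nuclei of total charge $Z$, in the no-pair model of Lieb and Loss. For
$N<Z+1$ we prove that every form of ionization costs energy and that a ground
state exists. The fine structure constant and the smooth ultraviolet cutoff are
arbitrary, there is no infrared cutoff, and each nuclear charge only has to be
subcritical. The same holds for the semi-relativistic Pauli--Fierz model. In both
models, such results were previously available for one electron.
\end{abstract}

\section{Introduction}

Neutral atoms and positive ions have ground states in quantum mechanics. This was
shown by Kato for Helium \cite{Kato} and by Zhislin in general \cite{Zh}. The proof
rests on the binding conditions
\begin{equation}\label{bind}
 E(N)<E(N')+E^0(N-N')\qquad\text{for all }0\le N'<N .
\end{equation}
Here $E(N)$ is the lowest energy of $N$ electrons in the field of the nuclei, and
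$E^0(N)$ is the lowest energy without nuclei. Once photons are present, $E^0(n)$
is a self-energy which need not be additive in $n$, so all values of $N'$ matter.

In non-relativistic QED the problem is settled. Bach, Fr\"ohlich and Sigal
constructed ground states at small coupling \cite{BFS}. Griesemer, Lieb and Loss
showed that \eqref{bind} implies the existence of a ground state at any coupling,
and verified \eqref{bind} for $N'=0$ \cite{GLL}. Barbaroux, Chen and Vugalter
treated $N'=N-1$ and obtained the ground state of Helium at small coupling
\cite{BCV}. Finally, Lieb and Loss proved \eqref{bind} for all $N<Z+1$ \cite{LL03}.

Heavy atoms, however, require relativistic electrons. In the no-pair model,
an electron is a vector in the positive spectral subspace of the Dirac operator.
For matter to be stable, this Dirac operator must include the vector potential
\cite{LSS}. Lieb and Loss formulated the model with the quantized field and proved
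its stability \cite{LL02}; see also \cite{Ma}. Without photons, relativistic
versions of Zhislin's theorem are known \cite{LSV,MV,MS2}. With photons, ground
states were constructed for hydrogen-like atoms by K\"onenberg, Matte and
Stockmeyer \cite{KMS1,KMS2}, building on \cite{MS1}, and the critical nuclear charge
was reached in \cite{KM}. To our knowledge, the non-perturbative existence problem
has remained open for every $N\ge2$. This paper solves it for all neutral atoms,
neutral molecules and positive ions with subcritical nuclear charges.

The basic difficulty is the one met in \cite{BCV,LL03}. A cluster of electrons at
distance $R$ from an ion gains a Coulomb energy of order $R^{-1}$. Separating
the two photon clouds costs, by dimensional analysis, an energy of the same order.
In \cite{BCV,LL03} this cost is reduced to $o(R^{-1})$ by explicit estimates on
$a(k)\psi$ and on the terms of a Hamiltonian which is quadratic in the field. In
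the no-pair model the energy is a nonlocal and non-polynomial function of the
field. Even the electron Hilbert space depends on the field.

Our proof uses only quadratic forms, and has three ingredients. First, the no-pair
energy is H\"older continuous in the vector potential with exponent $3/4$, in
spite of the Coulomb singularities. Second, after a local gauge transformation,
this implies that photons of frequency below $\kappa$ affect the energy only by
$O(\kappa^{12/11})$. What matters is that $12/11>1$: we can then discard all
frequencies below some $\kappa\gg R^{-1}$ at a cost $o(R^{-1})$. Third, the remaining
photon clouds are joined by a position dependent rotation of two copies of the
field. Two such rotations, winding in opposite directions, have errors of order
$R^{-1}$ which cancel in the mean.

Several tools come from earlier work. Gauge transformations were used to improve
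infrared bounds in \cite{BFS,GLL}, and induction over localized clusters appears in
\cite{LL03}. The doubling of Fock space is from \cite{DG,Gr}, the sliding grid from
\cite{CLY}, and the comparison of spectral projections by resolvent integrals from
\cite{MS1}. The compactness argument follows the scheme of \cite{Li}.

We assume a smooth ultraviolet cutoff, as in \cite{LL03}. The sharp cutoff and
the critical charge, which are covered for $N=1$ in \cite{KMS2,KM}, are not treated here.

\section{Definitions and main results}

We set $\hbar=c=m=1$. The quantized vector potential, with the charge included, is
\[
 A(x)=\sqrt\alpha\sum_{\lambda=1,2}\int_{\R^3}\frac{\zeta(|k|)}{2\pi|k|^{1/2}}\,
 \varepsilon_\lambda(k)\big[e^{ikx}a_\lambda(k)+e^{-ikx}a^*_\lambda(k)\big]\dd k .
\]
Here $\alpha>0$, the cutoff $\zeta\in C_0^\infty(\R)$ is real, and
$\varepsilon_1,\varepsilon_2$ are orthonormal transverse polarization vectors. The
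field acts on the photon Fock space $\FF$. We write $H_f$ for the field energy and
$N_f$ for the photon number.

With $p=-i\nabla$ and the standard Dirac matrices $\ba,\beta$, let
\[
 D_A=\ba\cdot(p+A(x))+\beta .
\]
The operators $A(x)$ commute with each other. Thus $D_A$ is a direct integral of
Dirac operators with smooth classical potentials. These are essentially
self-adjoint on $C_0^\infty$ \cite{Th} and satisfy $|D_A|\ge1$. Let $D_j$ be $D_A$
acting on electron $j$, and put $P=\prod_{j=1}^N\mathbf 1(D_j>0)$. The physical
Hilbert space $\HH_N$ consists of the antisymmetric vectors in the range of $P$ in
$L^2(\R^3;\C^4)^{\otimes N}\otimes\FF$.

The nuclei have charges $Z_l>0$ and distinct positions $X_l$, and $Z=\sum_lZ_l$. Set
\[
 V=-\sum_{j,l}\frac{\alpha Z_l}{|x_j-X_l|}+\sum_{i<j}\frac{\alpha}{|x_i-x_j|}.
\]
The no-pair Hamiltonian is
\begin{equation}\label{HN}
 H_N=P\Big(\sum_{j=1}^ND_j+V+H_f\Big)P\qquad\text{on }\HH_N .
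\end{equation}
Our only assumption on the size of the parameters is the following.

\medskip
\noindent{\bf Condition $\mathfrak C$.} For every $l$,
$\ \alpha Z_l<\gamma_c:=2/(\pi/2+2/\pi)$.
\medskip

The number $\gamma_c$ is the threshold for semiboundedness already in the absence
of photons \cite{EPS}. Define
\[
 \|\psi\|_f^2=\|\psi\|^2+\|H_f^{1/2}\psi\|^2,\qquad
 \|\psi\|_+^2=\|\psi\|_f^2+\sum_j\||p_j|^{1/2}\psi\|^2 ,
\]
and let $\HH_+$ be the space of vectors with $\|\psi\|_+<\infty$. Lemma~\ref{form}
shows that the form of \eqref{HN} is closed and bounded below on $\HH_N\cap\HH_+$.
This defines $H_N$ as a self-adjoint operator. Let $E(N)=\inf\sigma(H_N)$, let
$E^0(N)$ be the same quantity without nuclei, and let $E(0)=E^0(0)=0$.

\begin{theorem}\label{T1}
Assume Condition $\mathfrak C$ and $1\le N<Z+1$. Then
\[
 E(N)<E(N')+E^0(N-N')\qquad\text{for all }0\le N'<N .
\]
\end{theorem}

\begin{theorem}\label{T2}
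Assume Condition $\mathfrak C$. If \eqref{bind} holds, then $E(N)$ is an eigenvalue
of $H_N$, with an eigenvector of finite expected photon number. In particular,
$H_N$ has a ground state whenever $N<Z+1$.
\end{theorem}

\begin{remark}
At the physical value of $\alpha$, Condition $\mathfrak C$ allows $Z_l\le124$. Thus
every neutral atom of the periodic table has a ground state in this model. The
same is true of every neutral molecule with fixed nuclei.
\end{remark}

The proof also covers the other standard relativistic model, which acts on
antisymmetric two-spinor wave functions.

\begin{theorem}\label{T3}
If $\alpha Z_l<2/\pi$ for every $l$, the conclusions of Theorems~\ref{T1} and
\ref{T2} hold for the semi-relativistic Pauli--Fierz Hamiltonian
\[
 \sum_{j=1}^N\sqrt{\big(\sigma_j\cdot(p_j+A(x_j))\big)^2+1}+V+H_f .
\]
\end{theorem}

Constants $C,c>0$ may depend on $N,\alpha,\zeta$ and the nuclei. They do not depend
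on the length and frequency scales introduced below. All results of
Sections~\ref{S3}--\ref{S5} also apply to the system without nuclei.

\section{Properties of the no-pair energy form}\label{S3}

This section shows how the energy responds to a localization of the electrons and
to a change of the vector potential.

\subsection{Reduction to two-spinors}
It is convenient to add longitudinal photons. They do not couple to the electrons,
so they change neither the energies nor the ground states. The one-photon space
becomes $\hh=L^2(\R^3;\C^3)$, whose elements we regard as functions of the photon
position $y$. Then $H_f=\dG(\omega)$ with $\omega=|\nabla_y|$, and
\[
 A(x)=\Phi(G_x),\qquad \Phi(f)=2^{-1/2}\big(a(f)+a^*(f)\big),\qquad G_x=G(\cdot-x).
\]
Here $G$ is a real matrix valued function whose Fourier transform is a constant
multiple of $\zeta(|k|)|k|^{-1/2}(1-k\otimes k/|k|^2)$.

We need more general couplings. A family $G_x$ of triples of real vectors, in $\hh$
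or in $\hh\oplus\hh$, is \emph{admissible} if it is smooth in $x$ for the norm
$\|f\|_*=\|\omega^{1/2}f\|+\|\omega^{-1/2}f\|$, and
\[
 \sup_x\big(\|G_x\|_*+\|\nabla_xG_x\|_*\big)\le C .
\]
In this section each electron may have its own admissible coupling, and wave
functions need not be antisymmetric. The estimates depend on the couplings only
through this bound.

We realize Fock space as an $L^2$ space over a Gaussian measure, in which $\Phi(f)$
is a multiplication operator for real $f$. The annihilation map
$a:\FF\to\hh\otimes\FF$ is then a gradient, and
$\la\psi,\dG(h)\psi\ra=\|h^{1/2}a\psi\|^2$ for $h\ge0$. Put $\partial=\omega^{1/2}a$,
and write $\partial X=[\partial,X]$ for an operator $X$. We have the standard bound
\begin{equation}\label{field}
 \|\Phi(f)\psi\|\le C\big(\|\omega^{-1/2}f\|\,\|\partial\psi\|+\|f\|\,\|\psi\|\big).
\end{equation}

Let $\RR(z)=(D-z)^{-1}$, where $D=D_A$ and $z=\frac12+it$, $t\in\R$. A shift of the
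Gaussian variable by a real one-photon vector changes $A$ by a bounded function.
The resolvent identity therefore gives
\begin{equation}\label{leib}
 \partial\RR(z)=-\RR(z)K\RR(z),\qquad K=2^{-1/2}\ba\cdot\omega^{1/2}G_x .
\end{equation}
The operator $K$ is a bounded function of $x$ and does not involve the field.

Let $v_0(z)=(2z/(z+1))^{1/2}$. For $v=1$ or $v=v_0$, Cauchy's formula gives
\begin{equation}\label{cauchy}
 v^+(D):=v(D)\mathbf 1(D>0)=\frac{v(\infty)}2+\frac1{2\pi}\int_\R v(z)\RR(z)\dd t ,
\end{equation}
as a strong principal value. The integrals obtained below for differences and
commutators converge absolutely.

Let $\iota:\C^2\to\C^4$ be the inclusion of the upper components, and define the
Foldy--Wouthuysen maps
\[
 \UU_j=v_0^+(D_j)\,\iota,\qquad \UU=\UU_1\cdots\UU_N .
\]
Since $|D|$ commutes with $\beta$ and
$\iota^*\mathbf 1(D>0)\iota=\frac12\iota^*(1+|D|^{-1})\iota$, we have
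\[
 \UU_j^*\UU_j=1,\qquad \UU_j^*D_j\UU_j=\iota^*|D_j|\iota .
\]
The range of $\UU_j$ is the whole positive subspace. Indeed, a vector $\Psi$ in that
subspace satisfies $\la\Psi,\beta\Psi\ra=\la\Psi,|D|^{-1}\Psi\ra$, so $\iota^*\Psi=0$
forces $\Psi=0$. Thus $\UU$ transforms the form of $H_N$ into
\begin{equation}\label{Q}
 Q(\psi)=\sum_j\||D_j|^{1/2}\iota\psi\|^2+\la\UU\psi,V\UU\psi\ra+\|\partial(\UU\psi)\|^2
\end{equation}
on two-spinor wave functions. We often omit $\iota$. From \eqref{cauchy}, and
\eqref{leib} with $\omega$ replaced by any $h\ge0$,
\begin{equation}\label{dU}
 \|h^{1/2}[a,v^+(D)]\|\le C\sup_x\|h^{1/2}G_x\| .
\end{equation}

\subsection{Form bounds}

\begin{lemma}\label{res}
Let $F(x)$ be bounded above, with $|\nabla F|\le1/4$. Then
\begin{gather*}
 \|e^F\RR(z)\eta\|_f\le C|z|^{-1}\|e^F\eta\|_f,\qquad \|p\RR(z)\eta\|\le C\|\eta\|_f,\\
 \||p|^{1/2}\RR(z)\eta\|\le C|z|^{-1/2}\|\eta\|_f .
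\end{gather*}
\end{lemma}

\begin{proof}
The distance from $z$ to the spectrum of $D$ is at least $\max(1/2,|t|)$, and
$e^FDe^{-F}=D+i\ba\cdot\nabla F$. So the conjugated resolvent has norm $O(|z|^{-1})$.
It also satisfies \eqref{leib}, which gives the first bound. The second follows from
$\ba\cdot p=D-\beta-\ba\cdot A$ and \eqref{field}. The third follows from the second
by the Schwarz inequality.
\end{proof}

\begin{lemma}\label{form}
The operators $v^+(D_j)$, $\UU$ and $\UU^*$ are bounded on $\HH_+$, and
\[
 c\|\psi\|_+^2-C\|\psi\|^2\le Q(\psi)\le C\|\psi\|_+^2 .
\]
\end{lemma}

\begin{proof}
Let $D_0$ and $\RR_0$ correspond to $A=0$. The identity
$\RR-\RR_0=-\RR_0\,\ba\cdot A\,\RR$ gives
\[
 \||p|^{1/2}(\RR-\RR_0)\eta\|\le C|z|^{-3/2}\|\eta\|_f .
\]
By Lemma~\ref{res} and the Schwarz inequality, the same norm is also at most
$C\|\eta\|_f^{1/2}\|\eta\|^{1/2}$. Use the first bound for large $|z|$ and the second
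for the remaining $z$. Then, for every $\epsilon>0$,
\begin{equation}\label{diff0}
 \big\||p|^{1/2}\big(v^+(D)-v^+(D_0)\big)\eta\big\|\le\epsilon\|\eta\|_f+C_\epsilon\|\eta\| .
\end{equation}
Together with \eqref{dU}, this proves boundedness on $\HH_+$, because $v^+(D_j)$
commutes with $p_i$ for $i\ne j$.

Next, $|D|-|D_0|=(\sgn D-\sgn D_0)D_0+(\sgn D)\,\ba\cdot A$. By \eqref{diff0} and
\eqref{field}, the expectation of this operator is at most
$\epsilon\|\eta\|_+^2+C_\epsilon\|\eta\|^2$ in absolute value. This holds first for
smooth $\eta$ and then by density. The upper bound on $Q$ now follows from Kato's
inequality $|x|^{-1}\le\frac\pi2|p|$.

For the lower bound, drop the electron repulsion. In the attraction of electron $j$,
the isometries $\UU_i$ with $i\ne j$ cancel. By \eqref{diff0} and Kato's inequality, we
may replace $\UU_j$ by its value at $A=0$, at the cost
$\epsilon\|\psi\|_+^2+C_\epsilon\|\psi\|^2$. Now use Lemma~\ref{A3} of the Appendix and
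$\|\partial(\UU\psi)\|\ge\|\partial\psi\|-C\|\psi\|$.
\end{proof}

\subsection{Localization of the electrons}
A real smooth function $\theta$ has \emph{scale} $\ell\ge1$ if
$|\nabla^m\theta|\le C_m\ell^{-m}$ for all $m\ge0$. Such functions of
$(x_1,\dots,x_N)$ are uniformly bounded multipliers on $\HH_+$.

\begin{lemma}\label{loc}
Let $\ell\ge1$.

\noindent {\rm i)} Suppose that all electrons have the same coupling, and let $E$ be
the infimum of $Q$ on antisymmetric unit vectors. Let $\psi$ be such a vector, with
$Q(\psi)\le E+\epsilon^2$ and $\epsilon\le1$. If $\theta$ is symmetric and has scale
$\ell$, then
\[
 Q(\theta\psi)-E\|\theta\psi\|^2\le C(\ell^{-2}+\epsilon).
\]

\noindent {\rm ii)} If the supports of $\phi$ and $\psi$ in $\R^{3N}$ are at distance at
least $\ell$, then $|Q(\phi,\psi)|\le C\ell^{-2}\|\phi\|_+\|\psi\|_+$.

\noindent {\rm iii)} Let $W=|x_j-X_l|^{-1}$ or $W=|x_i-x_j|^{-1}$. Suppose that
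$0\le W_-\le W\le W_+\le C$ within distance $\ell$ of the support of $\psi$, with
constants $W_\pm$. Then
\[
 W_-\|\psi\|^2-C\ell^{-2}\|\psi\|_+^2\le\la\UU\psi,W\UU\psi\ra
 \le W_+\|\psi\|^2+C\ell^{-2}\|\psi\|_+^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta$ have scale $\ell$. For $m=1,2$, the $m$-fold commutator of $\theta$ with
$\UU_j$ is a constant times
\[
 \int v_0(z)\,\RR_j(z)\big(\ba_j\cdot\nabla_j\theta\;\RR_j(z)\big)^m\dd t .
\]
Consider the norm $\|\cdot\|_f+\sum_{i\ne j}\||p_i|^{1/2}\cdot\|$. For this norm,
each resolvent is $O(|z|^{-1})$ and each factor $\nabla_j\theta$ is $O(\ell^{-1})$.
Applying $|p_j|^{1/2}$ to the leftmost resolvent costs a factor $|z|^{1/2}$, by
Lemma~\ref{res}. So the $m$-fold commutator with $\UU_j$, and hence with $\UU$, is
$O(\ell^{-m})$ on $\HH_+$.

The form $Q$ equals $\UU^*(\sum_jD_j+V+H_f)\UU$. The middle factor is a bounded form on
$\HH_+$. Its first commutator with $\theta$ is $O(\ell^{-1})$, and its second vanishes.
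The Leibniz rule gives
\begin{equation}\label{double}
 |Q(\theta^2\phi,\psi)-2Q(\theta\phi,\theta\psi)+Q(\phi,\theta^2\psi)|
 \le C\ell^{-2}\|\phi\|_+\|\psi\|_+ .
\end{equation}

For i), take $\phi=\psi$ and apply the Schwarz inequality for the nonnegative form
$Q-E$ to the pair $\theta^2\psi,\psi$. For ii), take $\theta=1$ on the support of
$\phi$ and $\theta=0$ on that of $\psi$. For iii), choose $0\le\theta\le1$ vanishing on
the support of $\psi$ and equal to $1$ at distance $\ell$ or more from it. Then
$W_-(1-\theta^2)\le W\le W_++\theta^2W$, and
$\|\theta\UU\psi\|_+=\|[\theta,\UU]\psi\|_+\le C\ell^{-1}\|\psi\|_+$.
\end{proof}

\subsection{Dependence on the vector potential}
Let either $0<\rho\le1$ and $\pp=\mathbf 1(\omega\le\rho)$, or $\rho=1$ and $\pp=1$. Set
\[
 \|\psi\|_\pp^2=\|\pp\partial\psi\|^2+\rho\|\psi\|^2 .
\]
In the second case this is $\|\psi\|_f^2$.

\begin{lemma}\label{holder}
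Let $Q,Q'$ be defined by admissible couplings $G^j,G'^j$, $j=1,\dots,N$, all of which
satisfy $\|\pp\omega^{1/2}G_x\|\le C\rho^{1/2}$. Let $\psi$ be supported in
$S_1\times\dots\times S_N\subset\R^{3N}$. Suppose that, for $x$ within distance $r$ of
$S_j$, the difference $\delta=G^j_x-G'^j_x$ satisfies $\pp\delta=\delta$ and
\[
 \|\omega^{-1/2}\delta\|+\rho^{-1/2}\|\delta\|+\rho^{-1/2}\|\omega^{1/2}\delta\|
 \le\epsilon\le C .
\]
Then
\[
 |Q(\psi)-Q'(\psi)|\le
 C\|\psi\|_+^{5/4}\big(\epsilon\|\psi\|_\pp+e^{-r/4}\|\psi\|_+\big)^{3/4}.
\]
\end{lemma}

\begin{proof}
It suffices to change the coupling of a single electron $j$, whose index we drop.
Let $Y$ be the set of points farther than $r$ from $S_j$. Put
$w(x)=e^{-{\rm dist}(x,Y)/4}$, with $w=0$ if $Y$ is empty, and define
\[
 [\eta]=\epsilon\|\eta\|_\pp+\|w\eta\|_f\le C\|\eta\|_f .
\]
By \eqref{field}, \eqref{leib} and Lemma~\ref{res},
\begin{equation}\label{stable}
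\begin{gathered}
 \|(A-A')\eta\|+\|(K-K')\eta\|\le C[\eta],\\
 [\RR(z)\eta]\le C|z|^{-1}[\eta],\qquad [K\eta]\le C[\eta].
\end{gathered}
\end{equation}
Put $\phi=\prod_{i\ne j}\UU_i\psi$. This vector is still supported in $x_j\in S_j$.
Hence, by \eqref{dU} and Lemma~\ref{form},
\[
 \|\phi\|_+\le C\|\psi\|_+,\qquad
 [\phi]\le C\big(\epsilon\|\psi\|_\pp+e^{-r/4}\|\psi\|_+\big).
\]
The kinetic and potential terms not involving electron $j$ are the same in $Q$ and
$Q'$. We estimate the other terms, using
\[
 \eta_z=(\RR'-\RR)\phi=\RR'\,\ba\cdot(A-A')\,\RR\phi .
\]
This vector satisfies
\begin{equation}\label{eta}
 \|\eta_z\|\le C|z|^{-2}[\phi],\qquad \|D'\eta_z\|\le C|z|^{-1}[\phi],\qquad
 \|\eta_z\|_f\le C|z|^{-1}\|\phi\|_f .
\end{equation}

\emph{Kinetic energy.} We have
\[
 |D'|-|D|=(\sgn D'-\sgn D)D'+(\sgn D)\,\ba\cdot(A'-A).
\]
By \eqref{eta}, $\||D'|^{1/2}\eta_z\|\le C|z|^{-3/2}[\phi]$, which is integrable in $t$.
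So the kinetic energy changes by at most $C\|\phi\|_+[\phi]$.

\emph{Coulomb energy.} The operator $D'^2-(p+A')^2-1$ is the Zeeman term, which is
linear in ${\rm curl}\,A'$. Thus \eqref{field} and \eqref{eta} give
\[
 \|(p+A')\eta_z\|^2\le\|D'\eta_z\|^2+C\|\eta_z\|\,\|\eta_z\|_f
 \le C|z|^{-2}[\phi]\,\|\phi\|_f .
\]
Let $W=|x_j-X|^{-1}$, where $X$ is the position of a nucleus or of another electron.
Hardy's inequality and the diamagnetic inequality yield
\[
 \|W^{1/2}\eta_z\|^2\le2\|\eta_z\|\,\|(p+A')\eta_z\|
 \le C|z|^{-3}[\phi]^{3/2}\|\phi\|_f^{1/2}.
\]
By \eqref{cauchy}, $\|W^{1/2}(\UU_j'-\UU_j)\phi\|\le C[\phi]^{3/4}\|\phi\|_f^{1/4}$.
So each Coulomb term changes by at most $C\|\phi\|_+^{5/4}[\phi]^{3/4}$.

\emph{Field energy.} Since $\UU_j$ is an isometry,
\[
 \|\partial(\UU_j\phi)\|^2=\|\partial\phi\|^2
 +2\,{\rm Re}\la\UU_j\partial\phi,(\partial\UU_j)\phi\ra+\|(\partial\UU_j)\phi\|^2 .
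\]
The change of this expression is bounded by $C\|\phi\|_f$ times
\[
 \|(\partial\UU_j'-\partial\UU_j)\phi\|+\|(\UU_j'-\UU_j)^*(\partial\UU_j)\phi\| .
\]
For the first norm, insert into \eqref{cauchy} the identity
\[
 \RR'K'\RR'-\RR K\RR=\RR'K'(\RR'-\RR)+\RR'(K'-K)\RR+(\RR'-\RR)K\RR .
\]
By \eqref{stable}, each term applied to $\phi$ has norm at most $C|z|^{-2}[\phi]$.
Again by \eqref{stable}, the second norm is at most
$C[(\partial\UU_j)\phi]\le C[\phi]$.

Since $[\phi]\le C\|\phi\|_+$, these three estimates prove the lemma.
\end{proof}

\section{Removal of soft photons}\label{S4}

Fix a smooth $\xi$ with $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. For
$0<\kappa\le1/2$, replace $\zeta(|k|)$ by $\zeta(|k|)\xi(|k|/\kappa)$. Denote the
resulting coupling, form and energy by $G^\kappa,Q^\kappa,E^\kappa(N)$, and write
$Q^{0,\kappa},E^{0,\kappa}(N)$ when there are no nuclei. The value $\kappa=0$ refers to
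the original model. These couplings are admissible uniformly in $\kappa$.

For $\kappa>0$, a \emph{$\kappa$-minimizer} is an antisymmetric unit vector $\psi$ with
\[
 Q^\kappa(\psi)\le E^\kappa(N)+\kappa^4
\]
which contains no photons of frequency below $\kappa$. Such vectors exist, since
those photons are decoupled. They are bounded in $\HH_+$ by Lemma~\ref{form}.

\begin{theorem}\label{soft}
Let $s=12/11$. Then
\[
 |E^\kappa(N)-E(N)|\le C\kappa^s .
\]
Moreover, every $\kappa$-minimizer $\psi$ satisfies, for $0<\rho\le1$,
\begin{equation}\label{numbers}
\begin{gathered}
 \la\psi,\dG(\mathbf 1(\omega\le\rho))\psi\ra\le C\rho^{s-1},\qquad
 \la\psi,N_f\psi\ra\le C,\\
 \la\psi,\dG(\omega^{-1})\psi\ra\le C\kappa^{s-2}.
\end{gathered}
\end{equation}
\end{theorem}

\subsection{A sliding grid}\label{grid}
For $u\in[0,\ell)^3$, divide $\R^3$ into cubes with corners in $u+\ell\mathbb Z^3$. Let
$d_u(x)$ be the distance from $x$ to their faces, and let $b=1/(36(N+1))$. Choose a
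periodic function $0\le\chi_u\le1$ of scale $\ell$, with $\chi_u=0$ where
$d_u\le2b\ell$ and $\chi_u=1$ where $d_u\ge3b\ell$. Put
\[
 \theta_u=\prod_{j=1}^N\chi_u(x_j).
\]
For a given point, the proportion of shifts with $d_u<3b\ell$ is at most $18b$.
Therefore
\begin{equation}\label{half}
 \text{any $N+1$ points satisfy $d_u\ge3b\ell$ for at least half of all $u$.}
\end{equation}

\subsection{Proof of Theorem~\ref{soft}}
Let $0<\rho\le1$ and $0\le2\kappa\le\rho$. Put
\[
 \pp=\mathbf 1(\omega\le\rho),\qquad \ell=\rho^{-6/11},\qquad
 \epsilon=\ell\rho^{3/2}=\rho^{21/22}.
\]
Split the field $A=\Phi(G^\kappa_x)$ as $A^<+A^>$, according to $\pp$ and $1-\pp$. The
part $A^>$ does not depend on $\kappa$. Let $Q^>$ and $E^>$ be its form and energy.

Choose a periodic $\tilde\chi_u$ of scale $\ell$ which vanishes where $d_u\le b\ell/2$
and equals $1$ where $d_u\ge b\ell$. In the cube with center $c$, set
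\[
 \lambda(x)=\tilde\chi_u(x)\,(x-c)\cdot A^<(c),\qquad\text{and let}\quad
 \Lambda=\sum_j\lambda(x_j).
\]
The field $A'=A-\nabla\lambda$ is admissible. Where $d_u\ge b\ell$, it satisfies
\[
 A'(x)-A^>(x)=A^<(x)-A^<(c).
\]
The Fourier transform of the coupling function of this difference is bounded by
$C\ell|k|^{1/2}\mathbf 1(|k|\le\rho)$. Thus Lemma~\ref{holder} applies to $A'$ and $A^>$
on the support of $\theta_u$, with $r=b\ell$ and with $C\epsilon$ in place of $\epsilon$.

We have $\partial\Lambda=\pp\partial\Lambda$ and
$\|\partial\Lambda\|\le C\epsilon\le C\rho^{1/2}$. So $e^{\pm i\Lambda}$ is bounded for
$\|\cdot\|_f$ and for $\|\cdot\|_\pp$. By \eqref{field}, it is also bounded for the norm
$\|\cdot\|_f+\sum_j\|p_j\cdot\|$. Interpolation with $L^2$ then shows that it is bounded
on $\HH_+$.

Let $\phi$ be supported in the support of $\theta_u$, with $\|\phi\|_+\le C$. Put
\[
 \phi'=e^{i\Lambda}\phi,\qquad e_<=\|\pp\partial\phi'\|^2 .
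\]
Gauge covariance gives $\UU_{A'}\phi'=e^{i\Lambda}\UU_A\phi$, and it leaves the kinetic
and Coulomb energies unchanged. In the field energy, $\partial$ is replaced by
$\partial+i\partial\Lambda$. By \eqref{dU}, this changes the energy by at most
$C\epsilon\|\phi'\|_\pp$. Adding the error from Lemma~\ref{holder}, we obtain
\begin{equation}\label{compare}
\begin{split}
 |Q^\kappa(\phi)-Q^>(\phi')|
 &\le C\epsilon^{3/4}(e_<+\rho)^{3/8}+Ce^{-c\ell}\\
 &\le\tfrac12e_<+C\rho^s .
\end{split}
\end{equation}
Here we used $\epsilon^{3/4}\rho^{3/8}=\rho^s$, Young's inequality, and
$\epsilon^{6/5}\le\rho^s$. Note also that $\ell^{-2}=\rho^s$.

Take first a minimizing sequence $\psi$ for $Q^>$, with no photons below $\rho$. By
\eqref{half}, we can choose $u$ so that $\phi'=\theta_u\psi$ has $\|\phi'\|^2\ge1/2$.
In this case $e_<=0$. Lemma~\ref{loc}\,i) and \eqref{compare} give
\begin{equation}\label{up}
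 E^\kappa(N)\le E^>+C\rho^s .
\end{equation}

Conversely, let $\psi$ be an antisymmetric unit vector with
$Q^\kappa(\psi)\le E^\kappa(N)+\delta^2$, $\delta\le1$, and take $\phi=\theta_u\psi$.
The photons below $\rho$ are decoupled in $Q^>$, so
$Q^>(\phi')\ge E^>\|\phi\|^2+e_<$. Also
$\|\pp\partial\phi\|^2\le2e_<+C\epsilon^2$. Lemma~\ref{loc}\,i) and \eqref{compare} give
\[
 \big(E^>-E^\kappa(N)\big)\|\theta_u\psi\|^2+\tfrac14\|\theta_u\pp\partial\psi\|^2
 \le C(\rho^s+\delta).
\]
Average over $u$. By \eqref{half}, the mean of $\theta_u^2$ lies between $1/2$ and $1$
at every configuration. Letting $\delta\to0$ and using \eqref{up}, we find
$|E^\kappa(N)-E^>|\le C\rho^s$. The same bound holds for $\kappa=0$. The choice
$\rho=2\kappa$ therefore proves the first claim.

For a $\kappa$-minimizer, we take $\delta=\kappa^2$ and get
\[
 \la\psi,\dG(\omega\mathbf 1(\omega\le\rho))\psi\ra\le C\rho^s
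 \qquad(2\kappa\le\rho\le1).
\]
There are no photons below $\kappa$, and those above $1/2$ are controlled by $H_f$.
Since $1<s<2$, summation over dyadic frequency intervals gives \eqref{numbers}.
\qed

\section{Energy of separated clusters}\label{S5}

We now compare two distant groups of electrons in a common field with two
independent systems. Throughout, $\kappa>0$ and
\[
 \tn\psi^2=\|\psi\|_+^2+\la\psi,N_f\psi\ra .
\]

\subsection{Localization of photons}
Let $g:\R^3\to[0,1]$ have scale $r$. Let $S_0,S_1\subset\R^3$ be sets such that $g=0$
within distance $r$ of $S_0$, and $g=1$ within distance $r$ of $S_1$. On
$\hh\oplus\hh$, define
\[
 U_t=\begin{pmatrix}\cos tg(y)&\sin tg(y)\\-\sin tg(y)&\cos tg(y)\end{pmatrix},
 \qquad \omega_t=U_t^*\omega U_t ,
\]
where $\omega$ acts on both components. We use the two values $t_1=\pi/2$ and
$t_2=-3\pi/2$. Both give the identity where $g=0$, and both map $(0,f)$ to $(f,0)$
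where $g=1$.

Let $I\subset\{1,\dots,N\}$. On the Fock space $\FF\otimes\FF$ over $\hh\oplus\hh$, we
consider two forms of type \eqref{Q}. In $Q^{\rm ph}$, every electron has the coupling
$(G^\kappa_x,0)$. This is the physical system together with a second, free field. In
$Q^{\rm dec}$, the electrons in $I$ have the coupling $(G_x^\kappa,0)$ and the others
have $(0,G_x^\kappa)$. Both forms contain the full potential $V$.

\begin{lemma}\label{dec}
Let $\psi$ be supported where $x_j\in S_0$ for $j\in I$ and $x_j\in S_1$ for
$j\notin I$. For $\nu\ge0$, put $\tau=r^{-3/8}(1+\kappa r)^{-\nu}$. Then, for $i=1,2$,
\begin{equation}\label{dec1}
 |Q^{\rm ph}(\Gamma(U_{t_i})\psi)-Q^{\rm dec}(\psi)|\le Cr^{-3/8}\tn\psi^2 .
\end{equation}
Moreover,
\begin{equation}\label{dec2}
\begin{split}
 \tfrac34Q^{\rm ph}(\Gamma(U_{t_1})\psi)&+\tfrac14Q^{\rm ph}(\Gamma(U_{t_2})\psi)\\
 &\le Q^{\rm dec}(\psi)+C_\nu(\tau+r^{-2})\tn\psi^2
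 +Cr^{-2}\la\psi,\dG(\omega^{-1})\psi\ra .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in\{t_1,t_2\}$. Let $Q_t$ be the form whose couplings are $U_t$ applied to those of
$Q^{\rm dec}$. They are admissible by Lemma~\ref{A1}. Since $U_t$ is real and unitary,
\begin{equation}\label{rot}
 Q_t(\Gamma(U_t)\psi)=Q^{\rm dec}(\psi)+\la\Psi,\dG(\omega_t-\omega)\Psi\ra,
 \qquad \Psi=\UU^{\rm dec}\psi .
\end{equation}
The vector $\Psi$ does not depend on $t$.

Let $x$ be within $r/2$ of the set containing electron $j$. The couplings of this
electron in $Q_t$ and $Q^{\rm ph}$ then agree for $|y-x|<r/2$. By Lemma~\ref{A1}, their
difference has $\|\cdot\|_*$ norm at most $C_\mu r^{-1/2}(1+\kappa r)^{-\mu}$, for every
$\mu$. By Lemma~\ref{A2}, $\|\Gamma(U_t)\psi\|_+\le C\tn\psi$. Thus Lemma~\ref{holder},
with $\pp=1$, allows us to replace $Q_t$ by $Q^{\rm ph}$ in \eqref{rot}, with an error at
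most $C_\nu\tau\tn\psi^2$.

Finally, Lemma~\ref{A2} gives
\[
 \|\omega_t-\omega\|\le Cr^{-1},\qquad
 \tfrac34\omega_{t_1}+\tfrac14\omega_{t_2}-\omega\le Cr^{-2}\omega^{-1}.
\]
For $h=1$ and $h=\omega^{-1}$, \eqref{dU} gives
$\la\Psi,\dG(h)\Psi\ra\le2\la\psi,\dG(h)\psi\ra+C\|\psi\|^2$. Both claims follow.
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{lower}
Let the nuclei, if any, lie in $S_0$. Let $\phi$ be antisymmetric and supported on
configurations with $N'$ electrons in $S_0$ and $N-N'$ electrons in $S_1$. Then
\[
 Q^\kappa(\phi)\ge\big(E^\kappa(N')+E^{0,\kappa}(N-N')\big)\|\phi\|^2
 -Cr^{-3/8}\tn\phi^2 .
\]
If $N'=N$, one may add $\la\phi,\dG(J\omega J)\phi\ra$ to the right side, where
$J=\sin(\pi g/2)$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_I\phi_I$, where $I$ is the set of electrons in $S_0$. Each $\phi_I$ is
obtained from $\phi$ by a multiplier of scale $r$. By Lemma~\ref{loc}\,ii), the cross
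terms in $Q^\kappa(\phi)$ are $O(r^{-2})\|\phi\|_+^2$.

Let $\Omega$ be the vacuum, and put $\psi=\Gamma(U_{t_1})^*(\phi_I\otimes\Omega)$. Then
$\tn\psi\le C\tn\phi$, and $Q^\kappa(\phi_I)=Q^{\rm ph}(\Gamma(U_{t_1})\psi)$. By
\eqref{dec1}, it suffices to bound $Q^{\rm dec}(\psi)$ from below.

Drop the repulsion between the two groups. By Lemma~\ref{loc}\,iii), the nuclear
attraction of the second group is $O(r^{-1})\|\psi\|_+^2$. What remains is the sum of
two forms which act on separate electrons and separate fields. Since $\psi$ is
antisymmetric within each group, they are bounded below by $E^\kappa(N')$ and
$E^{0,\kappa}(N-N')$. If $N'=N$, the second form is the energy of the second field,
and its value is $\la\phi,\dG(J\omega J)\phi\ra$.
\end{proof}

\subsection{An upper bound}

\begin{lemma}\label{upper}
Let $\psi_1,\psi_2$ be antisymmetric unit vectors for $N'\ge0$ and $n\ge1$ electrons.
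Suppose that both are supported in $\{\max_j|x_j|\le2R^{3/4}\}$, and that
$\tn{\psi_i}\le M$. Then, for large $R$ and every $\nu\ge0$,
\begin{multline*}
 E^\kappa(N'+n)\le Q^\kappa(\psi_1)+Q^{0,\kappa}(\psi_2)-\frac{\alpha n(Z-N')}R\\
 +C_{M,\nu}\Big(R^{-5/4}+(1+\kappa R)^{-\nu}
 +R^{-2}\sum_{i=1,2}\la\psi_i,\dG(\omega^{-1})\psi_i\ra\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Translate the electrons and photons of $\psi_2$ by a vector of length $R$. This does not
change $Q^{0,\kappa}(\psi_2)$. Let $\psi$ be the tensor product of $\psi_1$ and this
translate. Take $g=0$ for $|y|\le R/3$, $g=1$ for $|y|\ge2R/3$, and $r=R/6$.

Consider the configurations within $R^{3/4}$ of the support of $\psi$. There, the
distance from an electron of the second group to a nucleus, or to an electron of the
first group, is $R+O(R^{3/4})$. Lemma~\ref{loc}\,iii) gives
\[
 Q^{\rm dec}(\psi)=Q^\kappa(\psi_1)+Q^{0,\kappa}(\psi_2)-\frac{\alpha n(Z-N')}R
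 +O(R^{-5/4}).
\]

The antisymmetrization of $\Gamma(U_{t_i})\psi$ is a sum of $\binom{N'+n}n$ permuted
copies. Their supports are at mutual distance at least $R/2$. On antisymmetric vectors
we have $Q^{\rm ph}\ge E^\kappa(N'+n)$, because the second field is free. Hence, by
Lemma~\ref{loc}\,ii),
\[
 E^\kappa(N'+n)\le Q^{\rm ph}(\Gamma(U_{t_i})\psi)+C_MR^{-2},\qquad i=1,2 .
\]
Now apply \eqref{dec2}.
\end{proof}

Fix $\kappa>0$. The infima $E^\kappa(N')$ and $E^{0,\kappa}(n)$ are approached by vectors
with compact support in the electron positions and no photons below $\kappa$. Apply
Lemma~\ref{upper} to such vectors and let $R\to\infty$. Then let $\kappa\to0$, using
Theorem~\ref{soft}. This gives
\begin{equation}\label{sub}
 E(N'+n)\le E(N')+E^0(n).
\end{equation}

\subsection{Approximate ground states}
We call the system with nuclei \emph{stable} if \eqref{bind} holds. We call the system
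without nuclei stable if
\[
 E^0(N)<E^0(N')+E^0(N-N')\qquad\text{for all }0<N'<N .
\]
A single free electron is stable, since this condition is then empty. Below, $o(1)$
denotes a quantity which tends to zero as $\ell\to\infty$ and $\kappa\to0$, with no
relation required between the two.

\begin{lemma}\label{approx}
Suppose that the system is stable.

\noindent {\rm i)} If there are nuclei, every $\kappa$-minimizer $\psi$ satisfies
\[
 \|\mathbf 1(\max_j|x_j|>2\ell)\,\psi\|=o(1).
\]

\noindent {\rm ii)} With or without nuclei, for large $\ell$ and small $\kappa$ there is an
antisymmetric unit vector $\phi$, supported in $\{\max_j|x_j|\le2\ell\}$, such that
\begin{gather*}
 Q^\kappa(\phi)\le E^\kappa(N)+C(\ell^{-2}+\kappa^2),\qquad \tn\phi\le C,\\
 \la\phi,\dG(\omega^{-1})\phi\ra\le C\kappa^{s-2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\psi$ be a $\kappa$-minimizer. Use the grid of Section~\ref{grid}, with a shift $u$
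such that $d_u(0)\ge3b\ell$. For large $\ell$, all nuclei then lie in the cube containing
the origin, and satisfy $d_u\ge2b\ell$.

Write $\theta_u=\sum_q\theta_q$, where $q$ runs over the unordered $N$-tuples of cubes.
Put $\phi_q=\theta_q\psi$. Every finite sum $\sum_q\pm\theta_q$ is symmetric and has
scale $\ell$, with uniform constants. Apply Lemma~\ref{loc}\,i) and the multiplier bound
on $\HH_+$ to such sums, and average over the signs. With \eqref{numbers}, this gives
\begin{equation}\label{sums}
\begin{gathered}
 \sum_q\big(Q^\kappa(\phi_q)-E^\kappa(N)\|\phi_q\|^2\big)\le C(\ell^{-2}+\kappa^2),\\
 \sum_q\tn{\phi_q}^2\le C,\qquad
 \sum_q\la\phi_q,\dG(\omega^{-1})\phi_q\ra\le C\kappa^{s-2}.
\end{gathered}
\end{equation}
All summands are nonnegative.

Call $q$ good if all its cubes coincide and, when there are nuclei, this cube contains
them. For any other $q$, single out the cube of the nuclei, or an occupied cube if there
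are no nuclei. Choose $g=1$ outside this cube, and $g=0$ at those of its points where
$d_u\ge b\ell$. Lemma~\ref{lower} applies with $r=b\ell$. By stability and
Theorem~\ref{soft}, there is a fixed $\Delta>0$ such that, for small $\kappa$,
\[
 Q^\kappa(\phi_q)-E^\kappa(N)\|\phi_q\|^2
 \ge\Delta\|\phi_q\|^2-C\ell^{-3/8}\tn{\phi_q}^2 .
\]
Summing over $q$ and using \eqref{sums}, we obtain, uniformly in $u$,
\begin{equation}\label{bad}
 \sum_{q\text{ not good}}\|\phi_q\|^2=o(1).
\end{equation}

Suppose that there are nuclei and that $\max_j|x_j|>2\ell$. By \eqref{half}, at least
half of all shifts satisfy $d_u(0)\ge3b\ell$ and $\theta_u(x)=1$. For these shifts, the
configuration belongs to a tuple $q$ which is not good. Averaging \eqref{bad} over $u$
proves i).

For ii), use \eqref{half} to choose a shift with $d_u(0)\ge3b\ell$ and
$\|\theta_u\psi\|^2\ge1/2$. By \eqref{bad}, the good $q$ have total mass at least $1/4$.
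Divide each inequality in \eqref{sums} by its right side, and add the three. It follows
that, for some good $q$, the vector $\phi_q/\|\phi_q\|$ satisfies all the required
bounds. If there are no nuclei, translate its cube to the origin.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{T1}}
We use induction on $N$. Let $N<Z+1$, and assume the theorem for all smaller positive
electron numbers. Fix $0\le N'<N$ and put $n=N-N'$.

Suppose first that the free $n$-electron system is not stable. Then
$E^0(n)\ge E^0(n_1)+E^0(n_2)$ for some $n_1,n_2\ge1$ with $n_1+n_2=n$. By \eqref{sub} and
the induction hypothesis for $N'+n_1$ electrons,
\begin{align*}
 E(N)&\le E(N'+n_1)+E^0(n_2)\\
 &<E(N')+E^0(n_1)+E^0(n_2)\le E(N')+E^0(n).
\end{align*}

Now suppose that the free $n$-electron system is stable. For large $R$, choose
\[
 \ell=R^{3/4},\qquad \kappa=R^{-23/24}.
\]
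Let $\psi_2$ be the vector given by Lemma~\ref{approx}\,ii) for this system. If $N'\ge1$,
the system of $N'$ electrons with nuclei is stable by induction, and we let $\psi_1$ be
the corresponding vector. If $N'=0$, let $\psi_1$ be the vacuum.

Apply Lemma~\ref{upper} with $\nu=48$. Then use Theorem~\ref{soft} to remove the
infrared cutoff from all three energies. The result is
\begin{multline*}
 E(N)\le E(N')+E^0(n)-\frac{\alpha n(Z-N')}R\\
 +C\big(\kappa^s+\ell^{-2}+R^{-5/4}+(\kappa R)^{-48}+R^{-2}\kappa^{s-2}\big).
\end{multline*}
Since $\kappa R=R^{1/24}$ and $\kappa^s=R^{-23/22}$, the last line is $O(R^{-23/22})$.
Also $Z-N'\ge Z-N+1>0$. For large $R$ the Coulomb term dominates, and
$E(N)<E(N')+E^0(n)$. \qed

\subsection{Proof of Theorem~\ref{T2}}
Let $\kappa_m\to0$, and let $\psi_m$ be a $\kappa_m$-minimizer. By \eqref{numbers},
$\tn{\psi_m}\le C$. We have $\|G^{\kappa}_x-G_x\|_*\le C\kappa^{1/2}$. Thus
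Lemma~\ref{holder}, with $\pp=1$ and $S_j=\R^3$, and Theorem~\ref{soft} show that
$Q(\psi_m)\to E(N)$. We claim that the sequence $(\psi_m)$ is precompact in norm.

Let $0\le\theta\le1$ be symmetric and of scale $\ell$, equal to $1$ when
$\max_j|x_j|\le2\ell$ and to $0$ when $\max_j|x_j|\ge3\ell$. Put $\phi=\theta\psi_m$.
Lemma~\ref{approx}\,i) gives $\|\psi_m-\phi\|=o(1)$.

Apply Lemma~\ref{lower} with $N'=N$ and $r=\ell$, taking $g=0$ for $|y|\le4\ell$ and
$g=1$ for $|y|\ge5\ell$. Together with Lemma~\ref{loc}\,i), it gives
\[
 \la\phi,\dG(J\omega J)\phi\ra=o(1).
\]
Let $0<\rho\le1/2$, and let $\chi$ be a smooth function with values in $[0,1]$, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$\|[\chi(\omega/\rho),J]\|\le C(\rho\ell)^{-1}$. Since
$1\le\omega/\rho+\chi(\omega/\rho)^2$, it follows that
\[
 J^2\le\rho^{-1}J\omega J+2\cdot\mathbf 1(\omega\le2\rho)+C(\rho\ell)^{-2}.
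\]
By \eqref{numbers},
\[
 \la\phi,\dG(J^2)\phi\ra\le\rho^{-1}o(1)+C\rho^{s-1}+C(\rho\ell)^{-2}.
\]
Choose first $\rho$ small, and then $\ell$ and $m$ large. This makes the right side as
small as we wish. The left side bounds the squared norm of the part of $\phi$ with a
photon outside $|y|\le5\ell$.

Let $\Pi$ be the projection onto states with at most $M$ photons and with all electrons
and photons in the ball of radius $5\ell$. Since the expected photon number is bounded,
we have shown that $\limsup_m\|(1-\Pi)\psi_m\|$ is arbitrarily small for suitable $M$ and
$\ell$. In each photon sector, $\|\cdot\|_+$ controls the $H^{1/2}$ norm in all position
variables. So $\Pi$ is compact from $\HH_+$ to $L^2$, by Rellich's theorem. This proves
the claim.

A subsequence therefore converges to an antisymmetric unit vector $\psi$. Lower
semicontinuity of closed forms gives $Q(\psi)\le E(N)$ and $\la\psi,N_f\psi\ra\le C$.
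Hence $\UU\psi$ is a ground state. Its expected photon number is finite by \eqref{dU}.
It contains no longitudinal photons, since these are free and would raise the energy.
The last assertion of the theorem follows from Theorem~\ref{T1}. \qed

\subsection{Proof of Theorem~\ref{T3}}
We have $\iota^*|D_A|\iota=((\sigma\cdot(p+A))^2+1)^{1/2}$. So the form of this model is
\eqref{Q}, with $\UU$ replaced by $\iota$ in the potential and field terms. The kinetic
term is unchanged, and so are its estimates in Section~\ref{S3}. The other two terms now
commute with functions of the electron positions and do not depend on the coupling. Thus
Lemmas~\ref{loc} and \ref{holder} remain valid. Lemma~\ref{form} follows from the last
statement of Lemma~\ref{A3}. The remaining arguments apply as written, with
$\Psi=\psi$ in \eqref{rot}. \qed

\section{Appendix}

\begin{lemma}\label{A1}
Uniformly in $0\le\kappa\le1/2$, for $m=0,1,2$ and every $\nu\ge0$,
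\[
 |\nabla^mG^\kappa(y)|\le C_\nu(1+|y|)^{-5/2}(1+\kappa|y|)^{-\nu}.
\]
Consequently, if $F$ and $\nabla F$ are bounded by $C$, then $FG^\kappa_x$ is admissible.
If also $F(y)=0$ for $|y-x|<r/2$, where $r\ge1$, then
\[
 \|FG_x^\kappa\|_*\le C_\nu r^{-1/2}(1+\kappa r)^{-\nu}.
\]
\end{lemma}

\begin{proof}
Decompose the Fourier transform of $G^\kappa$ into smooth dyadic pieces supported where
$|k|\sim\mu$. Only $c\kappa\le\mu\le C$ occur. By integration by parts, each piece
contributes at most $C_n\mu^{5/2}(1+\mu|y|)^{-n}$ to $|\nabla^mG^\kappa(y)|$, for every
$n$. Summation over $\mu$ gives the first bound. The other claims follow from it and the
Sobolev inequality $\|f\|_*\le C(\|f\|_{L^{3/2}}+\|f\|_{H^1})$.
\end{proof}

\begin{lemma}\label{A2}
If $g$ has scale $r$, then $\|\omega_t-\omega\|\le Cr^{-1}$ for $|t|\le2\pi$, and
\[
 \tfrac34\omega_{\pi/2}+\tfrac14\omega_{-3\pi/2}-\omega\le Cr^{-2}(\omega+r^{-1})^{-1}.
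\]
\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. The difference $\omega-(1-\Delta)^{1/2}$ is bounded from
$H^{-1/2}$ to $H^{1/2}$, and on $L^2$. The operator $(1-\Delta)^{1/2}$ is
pseudodifferential of order one. Hence $[g,\omega]$ is bounded on $L^2$, and
$[g,[g,\omega]]$ is bounded from $H^{-1/2}$ to $H^{1/2}$.

Write $U_t=e^{itg\sigma}$, where $\sigma$ is a Hermitian $2\times2$ matrix with
$\sigma^2=1$. Then
\[
 \frac{\rm d}{{\rm d}t}\omega_t=-i\sigma U_t^*[g,\omega]U_t,\qquad
 \frac{{\rm d}^2}{{\rm d}t^2}\omega_t=-U_t^*[g,[g,\omega]]U_t .
\]
The first formula gives the first claim. For the second claim, use Taylor's formula at
$t=0$ and the boundedness of $U_t$ on $H^{-1/2}$. The linear terms cancel, because
$\frac34\cdot\frac\pi2-\frac14\cdot\frac{3\pi}2=0$.
\end{proof}

\begin{lemma}\label{A3}
Let $\UU^0=v_0^+(D_0)\iota$. Under Condition $\mathfrak C$, there is $\vartheta<1$ such that
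\[
 \sum_l\alpha Z_l\big\||x-X_l|^{-1/2}\UU^0\psi\big\|^2
 \le\vartheta\||D_0|^{1/2}\psi\|^2+C\|\psi\|^2 .
\]
The same holds with $\iota$ in place of $\UU^0$ if $\alpha Z_l<2/\pi$ for every $l$.
\end{lemma}

\begin{proof}
We use the inequality of \cite{EPS,Tix}: every $\Psi\in H^{1/2}(\R^3;\C^4)$ in the
positive spectral subspace of $D_0$ satisfies
\[
 \gamma_c\la\Psi,|x|^{-1}\Psi\ra\le\la\Psi,D_0\Psi\ra .
\]
Choose $\chi_l\in C_0^\infty(\R^3;[0,1])$ with disjoint supports and $\chi_l=1$ near
$X_l$. The commutators $[\chi_l,\UU^0]$ and $[\chi_l,|D_0|^{1/2}]$ are pseudodifferential
operators of orders $-1$ and $-1/2$. Therefore
\begin{align*}
 \||x-X_l|^{-1/2}\UU^0\psi\|&\le\||x-X_l|^{-1/2}\UU^0\chi_l\psi\|+C\|\psi\|\\
 &\le\gamma_c^{-1/2}\|\chi_l|D_0|^{1/2}\psi\|+C\|\psi\| .
\end{align*}
Square, multiply by $\alpha Z_l$, and sum over $l$, using $\sum_l\chi_l^2\le1$. For the
last statement, use Kato's inequality instead.
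\end{proof}

\end{document}
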